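\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Ch}{\mathbf{Ch}_{\R}}
\newcommand{\Mf}{\mathbf{Mf}}
\newcommand{\Pairs}{\mathbf{Pairs}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\htr}{\widehat{\mathrm{tr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\supp}{\mathrm{supp}}

\title{Integration, lifts with prescribed curvature, and the differential Becker-Gottlieb transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

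\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and Gepner that the Becker-Gottlieb transfer refines to generalized differential cohomology, including all of its functorial properties. The proof rests on the observation that a class on $M\times\R^k$ supported in $M\times[-1,1]^k$ is uniquely specified by its integral and its curvature. A single square of spectra has to be filled, and its filler is essentially unique. The rest of the argument takes place in abelian groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A class in a differential cohomology theory $\hE^*$ consists of a class in a generalized cohomology theory $E^*$, a closed form, and an identification of their images in real cohomology. To refine a wrong-way map to $\hE^*$ one must therefore relate a construction in stable homotopy theory to the integration of forms.

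\bigskip

For a fibre bundle $\pi:W\to B$ with closed fibres, Becker and Gottlieb \cite{BG75} defined a transfer $\tr^*:E^*(W)\to E^*(B)$. In de Rham cohomology it is given by multiplication with the Euler form of the vertical tangent bundle, followed by integration over the fibres. Bunke and Gepner \cite[Sec.~4.2]{BuG} proved that a Riemannian structure on $\pi$ determines a refinement
$$\htr:\hE^0(W)\to\hE^0(B)$$
which is compatible with base change, iterated bundles, flat classes and maps between differential cohomology theories. This map is the topological side of their transfer index conjecture. We restate their result as Theorem \ref{main} and give a new proof, with no additional assumption on the theory or on the bundle.

The original proof constructs a homotopy between the two transfers, coherently on a category of bundles. For this purpose it develops function spectra with proper support, their exterior products, a monoidal de Rham equivalence and a comparison with Thom spaces \cite[Sec.~4.3--4.7, 6.5, 6.6]{BuG}. Iterated bundles then require a comparison of pasted homotopies. The authors ask for a shorter argument in \cite[Sec.~4.5]{BuG}.

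\bigskip

Our construction is as follows. The topological transfer is induced by a partially defined smooth map $\tau$ from $B\times\R^k$ to $W\times\R^k$, and the geometry provides a Thom form $U$ on $W\times\R^k$. For $x\in\hE^0(W)$ with curvature $R(x)$, a diagram chase gives exactly one suitably supported class $\tilde x$ on $W\times\R^k$ such that
$$\int_{\R^k}\tilde x=x\ ,\qquad R(\tilde x)=R(x)\wedge U\ .$$
We set
$$\htr(x):=\int_{\R^k}\tau^*\tilde x\ .$$
The functorial properties, including the one for iterated bundles, follow from the uniqueness of $\tilde x$. The only ingredient to be constructed on the level of spectra is the integral over $\R^k$. We obtain it, together with Fubini's theorem, from the Yoneda lemma.

\bigskip

The outline ``suspend, collapse, integrate'' is not new. It underlies \cite{BuG} and the push-forward maps of Hopkins and Singer \cite{HS}, Bunke \cite[Sec.~4.10]{Bun} and Ferrari Ruffino \cite{FR}; see also \cite{ADH} and the appendix of \cite{Yam}. In these works the first step uses a product with a Thom class or a Thom form, which has to be refined to differential cohomology. Relative groups and integration over a circle or a Euclidean space are also well known \cite{BS,Upm,Bun}. In particular, integration is obtained by comparing the integral of forms with the desuspension in \cite{BuG} and \cite[Sec.~3.3]{BuT}. We take the use of Mathai-Quillen forms, of composed transfer data and of the homotopy formula from \cite{BuG}. Our contribution is to replace the products and the coherence arguments by two uniqueness statements, Lemmas \ref{lift} and \ref{rigid}.

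\bigskip

The paper is organized as follows.
\begin{enumerate}
\item In Section \ref{secdiff} we recall differential cohomology, add supports, and prove the lifting lemma.
\item In Section \ref{sectr} we state the theorem, construct the transfer and verify its properties.
\item Section \ref{sectech} contains three deferred proofs. They concern the integral, tubular neighbourhoods and Thom forms.
\end{enumerate}

\section{Differential function spectra with supports}\label{secdiff}

\subsection{Differential cohomology -- the definition}

In this subsection we recall the objects which occur in the theorem.

\bigskip

Let $\Mf$ be the category of manifolds with corners and all smooth maps. (In \cite{BuG} maps must respect product structures at the boundary; everything below restricts to that setting.) Let $\Sp$ be the $\infty$-category of spectra, and let $\Ch$ be the ordinary category of cochain complexes of real vector spaces. The Eilenberg-MacLane functor $H:\Ch\to\Sp$ is the localization to the derived $\infty$-category $D(\R)$, followed by the mapping spectrum functor $\map(\R,-)$.

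For $A\in\Ch$ we let $\Omega A(M)$ be the complex of $A$-valued forms, i.e.\ of forms which locally are finite sums $\sum a_i\otimes\omega_i$. We write $\Omega A^{\ge0}(M)$ for the subcomplex of forms of non-negative total degree, and $Z^n$ for cycles of degree $n$.

For a spectrum $X$ let $X^M$ denote the function spectrum. The functor
\begin{equation}\label{ff}
\Sp\to\mathrm{Fun}(\Mf^{op},\Sp)\ ,\qquad X\mapsto X^{(-)}
\end{equation}
is fully faithful, and its image consists of the homotopy invariant sheaves. This fact goes back to Dugger, see \cite[Prop.~2.6]{BNV}. It enters the definition of differential cohomology through the de Rham equivalence
$$j:H(\Omega A(M))\xrightarrow{\ \simeq\ }H(A)^M\ ,$$
the essentially unique map which is natural in $M$ and $A$ and is the identity for $M=*$. By uniqueness, for $A=\R$ it is given by integration over smooth simplices.

\bigskip

Differential data $(E,A,c)$ consist of $E\in\Sp$, $A\in\Ch$ and an equivalence $c:E\wedge M\R\simeq H(A)$, where $M\R$ is the Moore spectrum. A morphism of data consists of a map of spectra, a chain map, and a homotopy relating them. The data determine a map $E\to H(A)$, whose fibre we denote by $F:=\Sigma^{-1}E\R/\Z$. Following \cite{HS,BuG} one defines
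\begin{equation}\label{def}
\hE^0(M):=\pi_0\Big(E^M\times_{H(A)^M}H(\Omega A^{\ge0}(M))\Big)\ .
\end{equation}
The group $\hE^n(M)$ is obtained by applying this to the shifted data $(\Sigma^nE,A[n],\Sigma^nc)$.

The two projections give the underlying class $I:\hE^0(M)\to E^0(M)$ and the curvature $R:\hE^0(M)\to Z^0(\Omega A(M))$. Their fibres give natural maps
$$a:\Omega A^{-1}(M)/\mathrm{im}(d)\to\hE^0(M)\ ,\qquad\iota:F^0(M)=E\R/\Z^{-1}(M)\to\hE^0(M)\ .$$
We have $R\circ a=d$ and $\mathrm{im}(a)=\ker(I)$, and $\iota$ is an isomorphism onto the group $\ker(R)$ of flat classes.

Let $i_0,i_1:M\to[0,1]\times M$ be the inclusions of the ends. Every $y\in\hE^0([0,1]\times M)$ has the form $\pr^*i_0^*y+a(\beta)$. Hence Stokes' theorem gives the homotopy formula \cite{BS}
\begin{equation}\label{htpy}
i_1^*y-i_0^*y=a\Big(\int_{[0,1]}R(y)\Big)\ ,
\end{equation}
where $\int_{[0,1]}(\alpha_t+dt\wedge\beta_t):=\int_0^1\beta_t\,dt$.

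\subsection{Supports}

We now extend \eqref{def} to classes supported in a fixed closed subset.

\bigskip

A pair $P=(M,K)$ consists of a manifold $M$ and a closed subset $K$. A morphism $(M',K')\to(M,K)$ in the category $\Pairs$ is a smooth map $f:M'\to M$ with $f^{-1}(K)\subseteq K'$. We identify $M$ with $(M,M)$ and write $(M,K)\times(M',K'):=(M\times M',K\times K')$. We set
$$X^P:=\Fib(X^M\to X^{M\setminus K})\ ,\qquad\Omega A(P):=\ker\big(\Omega A(M)\to\Omega A(M\setminus K)\big)\ ,$$
and $X^n(P):=\pi_{-n}(X^P)$. The de Rham equivalence induces a natural map $j:H(\Omega A(P))\to H(A)^P$. We do not need it to be an equivalence.

We define $\hE^n(P)$ by replacing $M$ with $P$ in \eqref{def}. The projection to $H(\Omega A^{\ge0}(P))$ has the fibre $F^P$, and its target has no homotopy in positive degrees. So we get a natural exact sequence
\begin{equation}\label{seq}
0\to F^n(P)\xrightarrow{\ \iota\ }\hE^n(P)\xrightarrow{\ R\ }Z^n(\Omega A(P))\to F^{n+1}(P)\ .
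\end{equation}
If $O\subseteq M$ is an open neighbourhood of $K$, then restriction from $(M,K)$ to $(O,K)$ is an isomorphism on $F^*$ and on forms. By \eqref{seq} the functor $\hE^n$ has this excision property, too.

\begin{ddd}
A partial map $f:(M',K')\dashrightarrow(M,K)$ is a smooth map $f:O\to M$ on an open subset $O\subseteq M'$ such that $L:=f^{-1}(K)$ is closed in $M'$ and contained in $K'$. We define $f^*$ as the composition
$$\hE^n(M,K)\to\hE^n(O,L)\xleftarrow{\ \cong\ }\hE^n(M',L)\to\hE^n(M',K')\ .$$
\end{ddd}

The same definition applies to every functor on pairs which satisfies excision, and $f^*$ commutes with natural transformations between such functors. On forms it is pull-back followed by extension by zero. For composable partial maps we have $h^*f^*y=(f\circ h)^*y$. Indeed, both sides come from classes supported in $(f\circ h)^{-1}(K)$ which agree on the domain of $f\circ h$.

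\subsection{Integration and lifts}

In this subsection we state the properties of the integral and deduce the lifting lemma.

\bigskip

To avoid signs, the non-negative integers $k,l,n$ will from now on be even. We consider the pair
$$Q^k:=(\R^k,[-1,1]^k)\ .$$
By Mayer-Vietoris we have $X^{P\times Q^k}\simeq(X^{Q^k})^P\simeq\Sigma^{-k}X^P$. This gives the desuspension equivalence
$$\partial:(\Sigma^kX)^{P\times Q^k}\xrightarrow{\ \simeq\ }X^P\ ,$$
natural in $X$ and $P$. Its sign will be fixed in Subsection \ref{pfint}, where we prove the following proposition.

\begin{prop}\label{int}
There are homomorphisms $\int_k:\hE^{n+k}(P\times Q^k)\to\hE^n(P)$, natural in the pair $P$ and in the differential data, such that
$$\textstyle R\circ\int_k=\int_{\R^k}\circ R\ ,\qquad I\circ\int_k=\partial\circ I\ ,\qquad\int_k\circ\,\iota=\iota\circ\partial\ .$$
For classes on $P\times Q^l\times Q^k$ we have $\int_l\int_k=\int_{l+k}=\int_k\int_l$.
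\end{prop}

\begin{lem}\label{lift}
Let $x\in\hE^0(P)$ and $\omega\in Z^k(\Omega A(P\times Q^k))$ satisfy $\int_{\R^k}\omega=R(x)$. Then there is a unique $y\in\hE^k(P\times Q^k)$ with $\int_ky=x$ and $R(y)=\omega$.
\end{lem}

\begin{proof}
The integral is induced by a map of the pull-back diagrams \eqref{def}, see Subsection \ref{pfint}. It therefore gives a map between the sequences \eqref{seq}. With $P':=P\times Q^k$ it reads
$$\xymatrix@C=1.5em{
0\ar[r]&F^k(P')\ar[r]\ar[d]^{\partial}_{\cong}&\hE^k(P')\ar[r]\ar[d]^{\int_k}&Z^k(\Omega A(P'))\ar[r]\ar[d]^{\int_{\R^k}}&F^{k+1}(P')\ar[d]^{\partial}_{\cong}\\
0\ar[r]&F^0(P)\ar[r]&\hE^0(P)\ar[r]&Z^0(\Omega A(P))\ar[r]&F^1(P)\ .}$$
The right square shows that $\omega$ maps to zero in $F^{k+1}(P')$. So $\omega=R(y_0)$ for some $y_0$, and $x-\int_ky_0$ is flat. By the left square there is exactly one flat class whose sum with $y_0$ has the integral $x$.
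\end{proof}

\section{The transfer in differential cohomology}\label{sectr}

\subsection{The statement of the theorem}

We first recall the topological and geometric input and then formulate the result.

\bigskip

By a bundle $\pi:W\to B$ we mean a proper submersion with closed fibres, that is, a locally trivial fibre bundle whose fibres are closed manifolds. Its vertical tangent bundle is denoted by $T^v\pi$. Since $\hE^0$ sends disjoint unions to products, we can treat the components of the base separately. So we assume that every manifold has bounded dimension.

Let $N\to W$ be a vector bundle and $\varphi:N\to B\times\R^k$ an open embedding over $B$. The vertical derivative of $\varphi$ along the zero section is an isomorphism $D\varphi:T^v\pi\oplus N\to W\times\R^k$. The Becker-Gottlieb transfer $\tr^*$ is induced by the map of Thom spaces
\begin{equation}\label{bg}
\Sigma^kB_+\xrightarrow{\text{collapse}}W^N\xrightarrow{D\varphi|_N}\Sigma^kW_+\ .
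\end{equation}

A Riemannian structure $g$ on $\pi$ is a metric on $T^v\pi$ together with a horizontal distribution. It determines a metric connection $\nabla^{T^v\pi}$, compatibly with base change \cite[Sec.~10.1]{BGV}. We let $e(g)$ be its Euler form, which has coefficients in the orientation line of $T^v\pi$.

Consider bundles $W\xrightarrow{\pi}B\xrightarrow{\sigma}Y$ with Riemannian structures, and set $\kappa:=\sigma\circ\pi$. The horizontal distribution of $\pi$ gives a splitting
\begin{equation}\label{split}
T^v\kappa\cong\pi^*T^v\sigma\oplus T^v\pi\ .
\end{equation}
We equip $\kappa$ with the sum metric and with the horizontal lift of the distribution of $\sigma$. Let $\tilde\nabla$ be the affine path from $\nabla^\oplus:=\pi^*\nabla^{T^v\sigma}\oplus\nabla^{T^v\pi}$ to $\nabla^{T^v\kappa}$, considered as a connection over $[0,1]\times W$. The transgression Euler form is $\eta:=\int_{[0,1]}e(\tilde\nabla)$.

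\begin{theorem}[Bunke-Gepner]\label{main}
For all differential data $(E,A,c)$ and every bundle $\pi:W\to B$ with a Riemannian structure $g$ there is a canonical homomorphism $\htr_\pi:\hE^0(W)\to\hE^0(B)$ such that
\begin{align}
I(\htr_\pi(x))&=\tr^*(I(x))\ ,\label{eI}\\
R(\htr_\pi(x))&=\int_{W/B}R(x)\wedge e(g)\ ,\label{eR}\\
\htr_\pi(a(\omega))&=a\Big(\int_{W/B}\omega\wedge e(g)\Big)\label{ea}
\end{align}
for all $x\in\hE^0(W)$ and $\omega\in\Omega A^{-1}(W)$. It has the following further properties.
\begin{enumerate}
\item Let $\pi':W'\to B'$ be the pull-back of $\pi$ along $f:B'\to B$, with the induced Riemannian structure and the induced map $\bar f:W'\to W$. Then $f^*\circ\htr_\pi=\htr_{\pi'}\circ\bar f^*$.
\item For an iterated bundle $\kappa=\sigma\circ\pi$ as above we have
$$\htr_\kappa(x)=\htr_\sigma(\htr_\pi(x))+a\Big(\int_{W/Y}R(x)\wedge\eta\Big)\ .$$
\item On flat classes $\htr_\pi$ is the transfer of $E\R/\Z^{-1}$, i.e.\ $\htr_\pi\circ\iota=\iota\circ\tr^*$.
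\item The map $\htr_\pi$ commutes with morphisms of differential data.
\end{enumerate}
\end{theorem}

\begin{rem}
As in \cite{BuG}, ``canonical'' means that the construction depends on no auxiliary choice. Neither proof asserts that the listed properties characterize the transfer, and we do not compare the two constructions. The one in \cite{BuG} passes through a map of spectra which is coherently natural in the bundle. That map is not part of the theorem, and we do not need it.
\end{rem}

We shall associate a transfer to every Thom form on $T^v\pi$ and show that these transfers compose without a correction term. Connections only enter in Subsection \ref{end}.

\subsection{Transfer data and the construction of $\htr$}

In this subsection we define the transfer using auxiliary choices and derive its first properties.

\bigskip

A Thom form on a vector bundle $V\to W$ is a closed form $u$ on $V$ of degree $\mathrm{rk}(V)$, with coefficients in the orientation line, whose support is proper over $W$ and whose fibre integral is $1$. Its restriction to the zero section is denoted by $e_u$.

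Fibre integrals are normalized to be linear for left multiplication by forms on the base. Orientations of direct sums are taken in the order in which the factors of a wedge product are written. Thus $u\wedge u'=u'\wedge u$ is a Thom form on $V\oplus V'$. Pull-backs along projections will often be omitted from the notation.

We fix a bundle $\pi:W\to B$ and a Thom form $u$ on $T^v\pi$.

\begin{ddd}\label{datum}
A transfer datum $b=(N,\varphi,\theta,\nu)$ of dimension $k$ for $(\pi,u)$ consists of
\begin{enumerate}
\item a vector bundle $N\to W$ with an open embedding $\varphi:N\to B\times\R^k$ over $B$,
\item a vector bundle isomorphism $\theta:T^v\pi\oplus N\to W\times\R^k$ which is homotopic to $D\varphi$ through such isomorphisms,
\item a Thom form $\nu$ on $N$.
\end{enumerate}
We set $U:=\theta_*(u\wedge\nu)$ and $\tau:=\theta|_N\circ\varphi^{-1}$, and we require that
\begin{equation}\label{small}
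\supp(U)\subseteq W\times[-1,1]^k\ ,\qquad\tau^{-1}(W\times[-1,1]^k)\subseteq B\times[-1,1]^k\ .
\end{equation}
\end{ddd}

The subset $\tau^{-1}(W\times[-1,1]^k)$ of $B\times\R^k$ is proper over $B$ and hence closed. So $\tau$ is a partial map $B\times Q^k\dashrightarrow W\times Q^k$. Since $\int_{\R^k}U=1$, Lemma \ref{lift} justifies the following definition.

\begin{ddd}
The $b$-lift of $x\in\hE^0(W)$ is the unique $\tilde x\in\hE^k(W\times Q^k)$ with $\int_k\tilde x=x$ and $R(\tilde x)=R(x)\wedge U$. We define
$$\htr_b(x):=\int_k\tau^*\tilde x\in\hE^0(B)\ .$$
\end{ddd}

\begin{lem}\label{basic}
The map $\htr_b$ is a homomorphism. It commutes with morphisms of differential data, and with base change if $u$ and $b$ are pulled back. Moreover,
$$I\circ\htr_b=\tr^*\circ I\ ,\qquad\htr_b\circ\iota=\iota\circ\tr^*\ ,\qquad R(\htr_b(x))=\int_{W/B}R(x)\wedge e_u\ .$$
\end{lem}

\begin{proof}
By its uniqueness, the lift is additive and commutes with morphisms of data and with base change. The same is true for $\int_k$ and for $\tau^*$; for base change we use $(\bar f\times\id)\circ\tau'=\tau\circ(f\times\id)$. This proves the first assertions.

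The set $L:=N\cap\theta^{-1}(W\times[-1,1]^k)$ is a bundle of compact convex neighbourhoods of zero. So $X^*(N,L)$ is the reduced cohomology of $W^N$ for every spectrum $X$. In these terms $\tau^*$ is induced by the collapse map followed by $\theta|_N$. Since $\theta$ is homotopic to $D\varphi$, comparison with \eqref{bg} gives
$$\partial\circ\tau^*\circ\partial^{-1}=\tr^*\ .$$
The first formula now follows from $I(\tilde x)=\partial^{-1}I(x)$. The second follows because the lift of $\iota(\xi)$ is $\iota(\partial^{-1}\xi)$: this class is flat and has the integral $\iota(\xi)$.

Finally, $(\theta|_N)^*U=e_u\wedge\nu$, and $\theta$ and $D\varphi$ induce the same orientation of $T^v\pi\oplus N$. The change of variables $\varphi$ therefore yields
$$R(\htr_b(x))=\int_{\R^k}\tau^*(R(x)\wedge U)=\int_{N/B}R(x)\wedge e_u\wedge\nu=\int_{W/B}R(x)\wedge e_u\ .$$
\end{proof}

\subsection{Iterated bundles and independence of choices}

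We show that transfer data can be composed, and we use this to remove the dependence on $b$.

\bigskip

Let $\kappa=\sigma\circ\pi$ be an iterated bundle with a splitting \eqref{split}. Let $b_\sigma$ and $b_\pi$ be transfer data of dimensions $l$ and $k$ for $(\sigma,u_\sigma)$ and $(\pi,u_\pi)$. We define a datum $b_\kappa=b_\sigma*b_\pi$ for $(\kappa,u_\sigma\wedge u_\pi)$ by
$$N_\kappa:=\pi^*N_\sigma\oplus N_\pi\ ,\qquad\theta_\kappa:=\pi^*\theta_\sigma\oplus\theta_\pi\ ,\qquad\nu_\kappa:=\nu_\sigma\wedge\nu_\pi\ ,$$
$$\varphi_\kappa:N_\kappa=N_\sigma\times_BN_\pi\xrightarrow{\id\times_B\varphi_\pi}N_\sigma\times\R^k\xrightarrow{\varphi_\sigma\times\id}Y\times\R^l\times\R^k\ .$$
The derivative $D\varphi_\kappa$ is block triangular with the diagonal entries $\pi^*D\varphi_\sigma$ and $D\varphi_\pi$. It is therefore homotopic to $\theta_\kappa$. By construction we have
$$U_\kappa=U_\sigma\wedge U_\pi\ ,\qquad\tau_\kappa=\tau_\pi\circ\tau_\sigma\ ,$$
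where $\tau_\pi$ and $\tau_\sigma$ act as the identity on $\R^l$ and $\R^k$, respectively. These formulas imply \eqref{small} for $b_\kappa$.

\begin{lem}\label{comp}
We have $\htr_{b_\sigma*b_\pi}=\htr_{b_\sigma}\circ\htr_{b_\pi}$.
\end{lem}

\begin{proof}
Let $y\in\hE^{l+k}(W\times Q^l\times Q^k)$ be the $b_\kappa$-lift of $x$. The class $\int_ly$ has the integral $x$ and the curvature $R(x)\wedge U_\pi$, so it is the $b_\pi$-lift of $x$. Consider $z:=\int_k\tau_\pi^*y\in\hE^l(B\times Q^l)$. By Proposition \ref{int},
$$\int_lz=\int_k\tau_\pi^*\int_ly=\htr_{b_\pi}(x)\ .$$
Since $\tau_\pi$ is a map over $B$, we also have $R(z)=R(\htr_{b_\pi}(x))\wedge U_\sigma$. Hence $z$ is the $b_\sigma$-lift of $\htr_{b_\pi}(x)$, and
$$\htr_{b_\sigma}(\htr_{b_\pi}(x))=\int_l\tau_\sigma^*\int_k\tau_\pi^*y=\int_{l+k}\tau_\kappa^*y=\htr_{b_\kappa}(x)\ .$$
\end{proof}

The identity bundle of a manifold $M$, with $u=1$, has a trivial datum $t_l$. It is given by $N=M\times\R^l$, $\varphi=\theta=\id$, and a form $\nu$ of integral one supported in $[-1,1]^l$. Clearly $\htr_{t_l}=\id$. The next lemma is a version of the existence and stable uniqueness of tubular neighbourhoods. We prove it in Subsection \ref{pfpath}.

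\begin{lem}\label{path}
Every $(\pi,u)$ admits a transfer datum. If $b_0$ and $b_1$ are two such data, of dimensions $k$ and $l$, then there is a datum $\tilde b$ for $(\id_{[0,1]}\times\pi,\pr^*u)$ whose restrictions to the ends are isomorphic to $b_0*t_l$ and $t_k*b_1$.
\end{lem}

\begin{kor}\label{indep}
The map $\htr^u:=\htr_b$ does not depend on $b$.
\end{kor}

\begin{proof}
By Lemmas \ref{basic} and \ref{comp}, the class $\htr_{\tilde b}(\pr^*x)$ restricts to $\htr_{b_0}(x)$ and $\htr_{b_1}(x)$ at the ends, and its curvature is pulled back from $B$. Now apply \eqref{htpy}.
\end{proof}

\begin{kor}\label{vary}
If $\tilde u$ is a Thom form on $[0,1]\times T^v\pi$ which restricts to $u_0$ and $u_1$ at the ends, then
$$\htr^{u_1}(x)-\htr^{u_0}(x)=a\Big(\int_{W/B}R(x)\wedge\int_{[0,1]}e_{\tilde u}\Big)\ .$$
\end{kor}

\begin{proof}
Apply \eqref{htpy} to $\htr^{\tilde u}(\pr^*x)$ and use Lemma \ref{basic}. No sign occurs because $R(x)$ has total degree zero.
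\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

It remains to choose the Thom form. We use the following consequence of the Mathai-Quillen construction, which is verified in Subsection \ref{pfmq}.

\begin{lem}\label{mq}
A Euclidean vector bundle with a metric connection $\nabla$ has a Thom form $u(\nabla)$ which is natural under pull-back and satisfies $e_{u(\nabla)}=e(\nabla)$. For two such bundles $V_1,V_2$ on $W$ there is a Thom form $\tilde u$ on $[0,1]\times(V_1\oplus V_2)$ which restricts to $u(\nabla_1)\wedge u(\nabla_2)$ and $u(\nabla_1\oplus\nabla_2)$ at the ends, and for which $e_{\tilde u}$ is pulled back from $W$.
\end{lem}

We define
$$\htr_\pi:=\htr^{u_\pi}\ ,\qquad u_\pi:=u(\nabla^{T^v\pi})\ .$$
By Corollary \ref{indep} this involves no choices. Lemma \ref{basic} gives \eqref{eI}, \eqref{eR} and the assertions 1, 3 and 4.

For \eqref{ea} we consider the class $a(t\omega)$ on $[0,1]\times W$. Its transfer along $\id_{[0,1]}\times\pi$ restricts to $0$ and $\htr_\pi(a(\omega))$ at the ends. By \eqref{eR} this transfer has the curvature
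$$dt\wedge\int_{W/B}\omega\wedge e(g)+t\int_{W/B}d\omega\wedge e(g)\ .$$
So \eqref{ea} follows from \eqref{htpy}.

For assertion 2 we calculate
$$\htr_\sigma(\htr_\pi(x))=\htr^{u_\sigma\wedge u_\pi}(x)=\htr^{u(\nabla^\oplus)}(x)=\htr_\kappa(x)-a\Big(\int_{W/Y}R(x)\wedge\eta\Big)\ .$$
The first equality is Lemma \ref{comp}. The second is Corollary \ref{vary} for the form $\tilde u$ of Lemma \ref{mq}, and the third is Corollary \ref{vary} for $u(\tilde\nabla)$.\qed

\section{Technicalities}\label{sectech}

\subsection{The construction of the integral}\label{pfint}

In this subsection we prove Proposition \ref{int}. The idea is to ask for naturality in the coefficients as well as in the pair. This leaves no room for choices.

\begin{lem}\label{rigid}\mbox{}
\begin{enumerate}
\item The space of natural transformations $H(\Omega A(P))\to H(A)^P$ between functors $\Pairs^{op}\times\Ch\to\Sp$ is equivalent to the discrete set $\R$. The equivalence sends a transformation to its value on $1$ for $P=*$ and $A=\R$.
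\item Every endomorphism of the functor $\Pairs^{op}\times\Sp\to\Sp$, $(P,X)\mapsto X^P$, is homotopic to multiplication by a unique integer.
\end{enumerate}
\end{lem}

\begin{proof}
The functors $(M,K)\mapsto M$ and $(M,K)\mapsto M\setminus K$ from $\Pairs$ to $\Mf$ have the left adjoints $M\mapsto(M,M)$ and $M\mapsto(M,\emptyset)$. Let $G$ be a presheaf on $\Pairs$ and $G'$ a presheaf on $\Mf$, with values in a stable $\infty$-category. By adjunction, natural maps $G(M,K)\to G'(M)$ correspond to natural maps $G(M,M)\to G'(M)$. Similarly, natural maps $G(M,K)\to G'(M\setminus K)$ correspond to natural maps $G(M,\emptyset)\to G'(M)$. If $G(-,\emptyset)\simeq0$, we conclude that the space of natural maps
$$G(M,K)\to\Fib\big(G'(M)\to G'(M\setminus K)\big)$$
is equivalent, by restriction, to the space of natural maps $G(M,M)\to G'(M)$.

In both assertions we can therefore replace $\Pairs$ by $\Mf$. There $j$ is an equivalence, and \eqref{ff} is fully faithful. So the two spaces in question are the endomorphism spaces of $H:\Ch\to\Sp$ and of $\id_{\Sp}$. By the universal property of the localization we can replace $H$ by $\map(\R,-):D(\R)\to\Sp$. Furthermore, $\id_{\Sp}\simeq\map(S,-)$ for the sphere spectrum $S$. Exact functors to $\Sp$ embed fully faithfully into functors to spaces via $\Omega^\infty$ \cite[Cor.~1.4.2.23]{Lur}. The Yoneda lemma now identifies the two spaces with $\Omega^\infty H(\R)\simeq\R$ and with $\Omega^\infty S$, and $\pi_0(S)=\Z$.
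\end{proof}

\begin{proof}[Proof of Proposition \ref{int}]
Integration of forms
$$\int_{\R^k}:\Omega A[k](P\times Q^k)\to\Omega A(P)$$
is a quasi-isomorphism by the Poincar\'e lemma with compact vertical supports \cite[\S4, \S6]{BT}. Let us check that the usual proof applies. Since the cube is compact, a form involves only finitely many coefficients $a_i$ locally over $M$. Choose a function $\rho$ of integral one supported in $[-1,1]$. For a single variable the homotopy inverse is $\gamma\mapsto\gamma\wedge\rho(t)dt$, and the chain homotopy is, up to sign,
$$\alpha_t+\beta_t\wedge dt\ \mapsto\ \int_{-\infty}^t\beta_s\,ds-\int_{-\infty}^t\rho(s)\,ds\int_{-\infty}^\infty\beta_s\,ds\ .$$
Both take values in forms supported in $K\times[-1,1]$. We iterate this $k$ times.

For a natural equivalence $\partial:(\Sigma^kX)^{P\times Q^k}\to X^P$ we now consider the square
\begin{equation}\label{square}
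\xymatrix{H(\Omega A[k](P\times Q^k))\ar[r]^-{j}\ar[d]_{H(\int_{\R^k})}^{\simeq}&(\Sigma^kH(A))^{P\times Q^k}\ar[d]^{\partial}_{\simeq}\\
H(\Omega A(P))\ar[r]^-{j}&H(A)^P}
\end{equation}
of functors of $(P,A)$. By the first part of Lemma \ref{rigid}, the space of maps from the upper left to the lower right corner is the discrete set $\R$. A map is determined by its value on a form $\beta\in\Omega^k(Q^k)$ of integral one.

The composition through the lower left corner has the value $1$. By the second part of Lemma \ref{rigid} there are, up to homotopy, exactly two choices of $\partial$, namely the desuspension with either sign. They give the other composition the values $1$ and $-1$, since $j(\beta)$ is the image of an integral generator in $H^k(\R^k,\R^k\setminus[-1,1]^k;\R)$. So for exactly one choice the square has a filler, and then the space of fillers is contractible. We have shown:
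\begin{quote}
$(*)$ There exists a natural equivalence $\partial$ together with a filler of \eqref{square}, and this pair is unique up to homotopy.
\end{quote}

Such a pair gives a map of diagrams, where $P':=P\times Q^k$,
$$\xymatrix{(\Sigma^kE)^{P'}\ar[r]\ar[d]^{\partial}&(\Sigma^kH(A))^{P'}\ar[d]^{\partial}&H(\Omega A[k]^{\ge0}(P'))\ar[l]\ar[d]^{H(\int_{\R^k})}\\
E^P\ar[r]&H(A)^P&H(\Omega A^{\ge0}(P))\ar[l]}$$
which is natural in $P$ and in $(E,A,c)$. The left square expresses the naturality of $\partial$, and the right square is the restriction of \eqref{square}. We define $\int_k$ for $n=0$ by passing to the pull-backs and to $\pi_0$. For general $n$ we apply this to the shifted data.

The formulas for $R$ and $I$ hold by construction. The map induced on the horizontal fibres of the left square is $\partial$ for the spectrum $F$. This gives the formula for $\iota$, and also the map of exact sequences used in Lemma \ref{lift}.

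Finally, paste the squares \eqref{square} for $Q^l$ and $Q^k$ in either order. Since $k$ and $l$ are even, Fubini's theorem for forms shows that the left vertical map is $H(\int_{\R^{l+k}})$ in both cases. We thus get two pairs as in $(*)$ for $Q^{l+k}$. They induce $\int_l\int_k$ and $\int_k\int_l$. By uniqueness both maps are equal to $\int_{l+k}$.
\end{proof}

\subsection{Paths of transfer data}\label{pfpath}

We deduce both parts of Lemma \ref{path} from one extension statement.

\begin{lem}\label{ext}
Let $i:W\to B\times\R^k$ be an embedding over $B$, and let $C\subseteq B$ be closed. Assume that $b'=(N',\varphi',\theta',\nu')$ is a transfer datum for $(\pi,u)$ over a neighbourhood of $C$ such that $\varphi'$ restricts to $i$ on the zero section. Then there is a transfer datum over $B$ which agrees with $b'$ near $C$.
\end{lem}

\begin{proof}
Let $N:=(W\times\R^k)/di(T^v\pi)$, and choose a metric on $N$ and a splitting $s:N\to W\times\R^k$. Where $b'$ is defined we identify $N'$ with $N$ using $D\varphi'$. Let $\chi:B\to[0,1]$ be a smooth function which is supported in the domain of $b'$ and equals $1$ near $C$. The map over $B$
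$$\psi:=\chi\,\varphi'+(1-\chi)(i+s):N\to B\times\R^k$$
restricts to $i$ on the zero section and induces the identity on normal bundles. Since $\pi$ is proper, locally over $B$ it is an open embedding on a ball bundle of some constant radius. Near $C$ it is an open embedding on all of $N$. Hence
$$\varphi(v):=\psi\big(v/\sqrt{1+\mu|v|^2}\big)$$
is an open embedding if the function $\mu\ge0$ on $B$ is sufficiently large, and we can choose $\mu=0$ near $C$. We shrink the domain of $b'$ so that $\varphi=\varphi'$ there, and we choose $\chi$ anew.

Over this domain let $(\theta_t)_{t\in[0,1]}$ be a smooth homotopy from $D\varphi$ to $\theta'$. We set $\theta:=\theta_\chi$ and extend it by $D\varphi$. Let $\nu_0$ be any Thom form on $N$. By the Thom isomorphism \cite[\S6, \S7]{BT} we have $\nu'-\nu_0=d\beta$ over the domain of $b'$ for a properly supported form $\beta$. We set $\nu:=\nu_0+d(\chi\beta)$.

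It remains to arrange \eqref{small}. The first condition holds after multiplying $\theta$ by a sufficiently small positive function on $B$. The second then holds after doing the same with the $\R^k$-component of $\varphi$. Such functions exist because $\pi$ is proper. They can be chosen equal to $1$ near $C$, where \eqref{small} already holds. The rescaled maps $\theta$ and $D\varphi$ are still homotopic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{path}]
For existence we take $C=\emptyset$ and obtain $i$ from Whitney's embedding theorem.

Given $b_0$ and $b_1$, let $h_0:W\to\R^k$ and $h_1:W\to\R^l$ be the second components of $\varphi_0$ and $\varphi_1$ on the zero sections. Let $\lambda:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ near $1$. Then
$$(t,w)\mapsto\big(t,\pi(w),(1-\lambda(t))h_0(w),\lambda(t)h_1(w)\big)$$
is an embedding over $[0,1]\times B$. Near the two ends it is the embedding underlying the pull-backs of $b_0*t_l$ and $t_k*b_1$. We apply Lemma \ref{ext} with $C=\{0,1\}\times B$.
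\end{proof}

\subsection{Mathai-Quillen forms}\label{pfmq}

In this subsection we prove Lemma \ref{mq}.

\bigskip

Mathai and Quillen \cite{MQ} associate to a Euclidean vector bundle $V$ with a metric connection $\nabla$ a closed form $MQ(\nabla)$ on $V$ of degree $\mathrm{rk}(V)$, with coefficients in the orientation line; see also \cite[Sec.~1.6]{BGV}. It is natural under pull-back, has fibre integral one, restricts to $e(\nabla)$ on the zero section, and satisfies
$$MQ(\nabla_1\oplus\nabla_2)=MQ(\nabla_1)\wedge MQ(\nabla_2)\ .$$
It is the product of $e^{-|v|^2/2}$ with a form which is polynomial in the fibre variable $v$. As in \cite{BuG}, we let $u(\nabla)$ be its pull-back to the open unit ball bundle along $v\mapsto v/\sqrt{1-|v|^2}$, extended by zero.

These forms are no longer multiplicative, so we interpolate. On $[0,1]\times(V_1\oplus V_2)$ we set
$$r_1:=1-|v_1|^2-t|v_2|^2\ ,\qquad r_2:=1-t|v_1|^2-|v_2|^2\ ,\qquad r:=\min(r_1,r_2)\ .$$
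On the open subset $\{r>0\}$ we define
$$f(t,v_1,v_2):=\big(v_1/\sqrt{r_1},\,v_2/\sqrt{r_2}\big)\ ,\qquad\tilde u:=f^*MQ(\nabla_1\oplus\nabla_2)\ .$$
If $|v_1|\ge|v_2|$, then $r=r_1$ and $1-r\le2|v_1|^2$. By symmetry we get $|f|^2\ge(1-r)/2r$ everywhere. Locally over $W$, all derivatives of $f$ are bounded by multiples of powers of $1/r$. Because of the Gaussian factor, $\tilde u$ therefore extends by zero to a smooth closed form with proper support. The case $V_2=0$ shows the same for $u(\nabla)$, which is thus a natural Thom form with $e_{u(\nabla)}=e(\nabla)$.

The form $\tilde u$ restricts to $u(\nabla_1)\wedge u(\nabla_2)$ at $t=0$ and to $u(\nabla_1\oplus\nabla_2)$ at $t=1$. Its fibre integral is locally constant and hence equal to one. Since $f$ maps the zero section to the zero section, $e_{\tilde u}$ is the pull-back of $e(\nabla_1\oplus\nabla_2)$.\qed

\end{document}
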